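\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Composition operators with closed range]{Injective composition operators
with closed range on Bergman spaces of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the closed range problem for injective composition operators on the
weighted Bergman spaces of bounded symmetric domains, by reducing it to the known
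case of the disc. Up to a permutation of the irreducible factors, the symbol of
such an operator acts separately on each factor, and it is biholomorphic on every
factor other than the disc. In particular, on the unit ball of $\C^n$, $n\geq 2$,
and on every domain without disc factors, these operators are invertible. No
boundary regularity of the symbol is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\Omega_1\times\dots\times\Omega_s$ be a bounded symmetric domain in its
Harish-Chandra realization, decomposed into irreducible factors. A point $z_i$ of
$\Omega_i$ has singular values $1>t_1(z_i)\geq t_2(z_i)\geq\dots\geq 0$, as many as
the rank of $\Omega_i$. We let $h_i(z_i):=\prod_l(1-t_l(z_i)^2)$ and
$h(z):=\prod_i h_i(z_i)$. For the unit ball $\B^n$ this is $1-|z|^2$. Given
$0<p<\infty$ and $\alpha>-1$, let $v_\alpha$ be the probability measure proportional
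to $h^\alpha dV$, and let $A^p_\alpha(\Omega)$ be the Bergman space of holomorphic
functions in $L^p(v_\alpha)$. A holomorphic map $\varphi:\Omega\to\Omega$ defines the
composition operator $C_\varphi f:=f\circ\varphi$. If $\varphi$ is an automorphism,
the norms of $f$ and $f\circ\varphi$ are comparable. We ask which other maps have
this property.

\begin{definition}
The operator $C_\varphi$ is an {\sl embedding} of $A^p_\alpha(\Omega)$ if it is
bounded, injective and has closed range, that is, if there are $c,C>0$ such that
$c\|f\|\leq\|f\circ\varphi\|\leq C\|f\|$ for all $f\in A^p_\alpha(\Omega)$.
\end{definition}

Injectivity is automatic when the Jacobian of $\varphi$ does not vanish
identically. It excludes degenerate symbols such as $\varphi(z)=(z_1,0,\dots,0)$ on
$\B^n$, for which $C_\varphi$ is a projection.

In the unit disc $\D$ the problem is well understood. It was solved for the Hardy
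space by Cima, Thomson and Wogen \cite{CTW}, and for Bergman spaces by Zorboska
\cite{Zo}, Akeroyd and Ghatage \cite{AG}, and Akeroyd and Fulmer \cite{AF}. There
are many embeddings: every non-constant finite Blaschke product induces one. In
several variables it is known, in great generality, that a {\sl Fredholm}
composition operator is induced by an automorphism \cite{Mac,CHZ,CHL}. This requires
the range to have finite codimension, a condition which already forces invertibility
in the disc. Without it, we know of no description of the symbols, even for $\B^2$
or $\D^2$. Indeed, the boundedness of $C_\varphi$ alone is delicate in several
variables (see, {\sl e.g.}, \cite{BD}). Our main result gives the description for
all bounded symmetric domains.

\begin{theorem}\label{main}
Let $\Omega=\Omega_1\times\dots\times\Omega_s$ be a bounded symmetric domain, let
$0<p<\infty$, $\alpha>-1$, and let $\varphi:\Omega\to\Omega$ be holomorphic. Then
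$C_\varphi$ is an embedding of $A^p_\alpha(\Omega)$ if and only if
\[
\varphi(z)=\big(\varphi_1(z_{\pi(1)}),\dots,\varphi_s(z_{\pi(s)})\big)
\]
for a permutation $\pi$ and holomorphic maps $\varphi_j:\Omega_{\pi(j)}\to\Omega_j$
such that
\begin{itemize}
\item[a)] if $\dim\Omega_j\geq2$, then $\varphi_j$ is a biholomorphism;
\item[b)] if $\Omega_j=\D$, then $\Omega_{\pi(j)}=\D$ and $C_{\varphi_j}$ is an
embedding of $A^p_\alpha(\D)$.
\end{itemize}
\end{theorem}

For the ball, the boundedness of $C_\varphi$ is not needed, and the lower bound
fails already on powers of linear functions:

\begin{theorem}\label{ball}
Let $n\geq2$ and let $\varphi:\B^n\to\B^n$ be holomorphic and not an automorphism.
Then, for all $0<p<\infty$ and $\alpha>-1$,
\[
\lim_{N\to\infty}\ \inf_{|\zeta|=1}
\frac{\|\langle\varphi,\zeta\rangle^N\|_{A^p_\alpha}}
{\|\langle\,\cdot\,,\zeta\rangle^N\|_{A^p_\alpha}}=0.
\]
\end{theorem}

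Both results rest on a boundary rigidity statement. For an irreducible domain
$\Omega$, let $S\subset\partial\Omega$ be the manifold of minimal tripotents, that
is, of the points with singular values $(1,0,\dots,0)$, and let $\sigma$ be its
invariant probability measure. We write $\|z\|:=t_1(z)$ for the spectral norm, and
set $t_2:=0$ in rank one. For a holomorphic map $F:\Omega\to\Omega'$ between
irreducible domains, let $E(F)$ be the set of $e\in S$ such that
\begin{equation}\label{defE}
\sup_{0<r<1}\frac{1-\|F(re)\|}{1-r}<\infty
\quad\text{and}\quad \sup_{0<r<1}t_2(F(re))<1 .
\end{equation}
Thus $F$ has a finite angular derivative at $e$, and $F(re)$ approaches the smooth
part of $\partial\Omega'$. For balls, $S$ is the sphere and the second condition is
empty.

\begin{theorem}\label{geom}
Let $\Omega,\Omega'$ be irreducible bounded symmetric domains such that
$\dim\Omega\geq\max\{2,\dim\Omega'\}$, and let $F:\Omega\to\Omega'$ be holomorphic.
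If $\sigma(E(F))>0$, then $F$ is a biholomorphism.
\end{theorem}

This is a counterpart, for measurable boundary sets, of the theorems of Alexander
\cite{Al} and of Tumanov and Henkin \cite{TH}. For the ball, the first condition in
\eqref{defE} cannot be weakened to $|F(re)|\to1$, as one sees from
$F=(u,0,\dots,0)$ with $u$ one of Aleksandrov's inner functions \cite{Ale}.

The plan of the proofs is as follows. We rescale source and target at a density
point of $E(F)$, and find that $F$ is asymptotically isometric in the directions
tangent to the cone over $S$. This is Pinchuk's scaling method (see \cite{PSS}); for
maps which are isometric only along a family of discs it was used in \cite{BKZ}. As
a consequence, certain polynomials in the derivatives of $F$ tend to zero on a
boundary set of positive measure. They are holomorphic on the discs $\D e$, so they
vanish at the origin. Such a use of slices goes back to Sibony \cite{Si} for
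functions on the ball. In rank one we deduce that $F$ preserves complex lines. In
higher rank we follow the approach of Mok and Tsai \cite{MT,Ts} to proper maps,
passing from boundary faces to minimal rational tangents, and we conclude by the
extension theorem of Ochiai \cite{Oc} and Hwang and Mok \cite{HM}. For
Theorem~\ref{main}, a reverse Carleson estimate of the kind introduced by Luecking
\cite{Lu} produces a set as in Theorem~\ref{geom} for each factor of the target. A
counting argument then matches the factors.

The kernel of $C_\varphi$ is stable under multiplication by polynomials, so it is
either zero or infinite dimensional. Hence Theorem~\ref{main} gives at once:

\begin{corollary}
Assume that no factor of $\Omega$ is a disc and that $C_\varphi$ is bounded on
$A^p_\alpha(\Omega)$. The following are equivalent:
\begin{itemize}
\item[a)] $C_\varphi$ has closed range and finite dimensional kernel;
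\item[b)] $C_\varphi$ has closed range and $\det d\varphi\not\equiv0$;
\item[c)] $C_\varphi$ is invertible;
\item[d)] $\varphi\in\Aut(\Omega)$.
\end{itemize}
\end{corollary}

\section{The proof of Theorem~\ref{geom}}

We first collect the standard facts that we need on an irreducible domain
$\Omega\subset Z=\C^n$ of rank $\ell$; see \cite{Lo,FK}, and \cite{Eb} for (B4) and
(B5). Objects attached to $\Omega'$ carry a prime. Let $\Aut_0(\Omega)$ be the
identity component of $\Aut(\Omega)$, which acts transitively on $\Omega$, and let
$U$ be its subgroup of linear maps.

\smallskip
\noindent(B1) Every $z\in Z$ can be written as $z=\sum_{l=1}^\ell t_l(z)e_l$, where
$(e_l)$ is a frame of minimal tripotents. We normalize the $U$-invariant Hermitian
product so that frames are orthonormal. Then $\Omega=\{\|z\|<1\}$ contains the
Euclidean unit ball $B$, and $h$ is a polynomial in $z,\bar z$. The set $S$ is a
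connected $U$-orbit which spans $Z$.

\smallskip
\noindent(B2) The set $R_j$ of points with at most $j$ non-zero singular values is
an algebraic cone. It consists of the sums of $j$ elements of $R_1$, and
$R_j\setminus R_{j-1}$ is smooth. Let $R:=R_1\setminus\{0\}$ and $m:=\dim R$, so
that $S=R\cap\partial B$. For $e\in S$ let $T_e\ni e$ be the tangent space of $R$ at
$e$ and let $N_e:=T_e^\perp$, the Peirce $0$-space of $e$. Then
$\bigcup_eN_e=R_{\ell-1}$. Moreover $\|\lambda e+x\|=\max\{|\lambda|,\|x\|\}$ for
$x\in N_e$, $|\langle z,e\rangle|\leq\|z\|$ for all $z$, and
\begin{equation}\label{face}
\{z\in\overline\Omega:\langle z,e\rangle=1\}=e+(\overline\Omega\cap N_e).
\end{equation}
These faces cover $\partial\Omega$. One has $m=n$ only for balls and $m=1$ only for
the disc.

\smallskip
\noindent(B3) The form $\omega:=-i\partial\bar\partial\log h$ is an invariant
K\"ahler metric, comparable to the Kobayashi metric. We write $|v|_z$ for the
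corresponding length. If $z=\sum t_l(z)e_l$ and $x\in N_{e_1}$, then
$|x|_z\leq(1-t_2(z)^2)^{-1}|x|$. Since $h=1-|z|^2$ on $R$, the restriction of
$\omega$ to $R\cap B$ agrees with that of
$\omega_B:=-i\partial\bar\partial\log(1-|z|^2)$.

\smallskip
\noindent(B4) The Kobayashi distance satisfies
$K_\Omega(0,z)=\operatorname{artanh}\|z\|$. The functions $\log(1-t_l)$, and hence
$\log h$, are Lipschitz for $K_\Omega$, because the Cartan projection
$(\operatorname{artanh}t_l)_l$ is Lipschitz.

\smallskip
\noindent(B5) For $g\in\Aut_0(\Omega)$ there is a diffeomorphism $e\mapsto e^g$ of
$S$ such that $\sup_rK_\Omega(g(re),re^g)<\infty$. This is the action of $g$ on the
endpoints at infinity of the geodesic rays $r\mapsto re$, which form an orbit of both
$U$ and $\Aut_0(\Omega)$.

\smallskip
Let $F:\Omega\to\Omega'$ be holomorphic. By (B4) and (B5), $e\in E(F\circ g)$ if and
only if $e^g\in E(F)$. Therefore
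\begin{equation}\label{inv}
\sigma(E(F))>0\ \Longrightarrow\ \sigma(E(F\circ g))>0
\qquad\text{for all } g\in\Aut_0(\Omega).
\end{equation}
By the triangle inequality, $K_\Omega(0,re)-K_{\Omega'}(0,F(re))$ is non-decreasing
in $r$. It follows that, for every $e\in S$,
\begin{equation}\label{mono}
\lim_{r\to1}\frac{1-\|F(re)\|}{1-r}\quad\text{exists in }(0,\infty].
\end{equation}
By Fatou's theorem on the discs $\D e$, the limit $F^*(e):=\lim_{r\to1}F(re)$ exists
for almost every $e$. Hence, for almost every $e\in E(F)$,
\begin{equation}\label{Lambda}
\Lambda(e):=\lim_{r\to1}\frac{h'(F(re))}{1-r^2}\quad\text{exists in }(0,\infty).
\end{equation}

The next lemma describes the scaling limits of $F$. We let $B_e:=B\cap T_e$, a
Euclidean ball of dimension $m$ contained in $\Omega$.

\begin{lemma}\label{scaling}
Almost every $e\in E(F)$ has the following property. Let $\lambda_\nu\to1$
non-tangentially in $\D$. Choose $\gamma_\nu\in\Aut(B_e)$ with
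$\gamma_\nu(0)=\lambda_\nu e$ and $\tau_\nu\in\Aut_0(\Omega')$ with
$\tau_\nu(F(\lambda_\nu e))=0$. Then, uniformly on compact subsets of $B_e$,
\begin{equation}\label{conv}
F\circ\gamma_\nu\to F^*(e),\qquad
\frac{h'\circ F\circ\gamma_\nu}{1-|\gamma_\nu|^2}\to\Lambda(e),
\end{equation}
and every subsequential limit $G:B_e\to\Omega'$ of
$G_\nu:=\tau_\nu\circ F\circ\gamma_\nu$ satisfies $G^*\omega'=\omega_B$.
\end{lemma}

\begin{proof}
Recall that $d(\xi,\eta):=|1-\langle\xi,\eta\rangle|^{1/2}$ is a distance on
$\partial B$ \cite[Section 5.1]{Ru}. The manifold $S$ is a homogeneous circle bundle
over $\PP(R)$, which has complex dimension $m-1$. A small $d$-ball of radius $t$ in
$S$ has size comparable to $t$ in the base and to $t^2$ in the fiber, so its measure
is comparable to $t^{2m}$. In particular $(S,d,\sigma)$ is doubling, and Lebesgue's
density theorem holds there \cite[Chapter 1]{He}.

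By Egorov's theorem, $E(F)$ is, up to a null set, a countable union of compact sets
$E_0$ on which $F(re)\to F^*(e)$ and \eqref{Lambda} hold uniformly. The functions
$F^*$ and $\Lambda$ are continuous on each $E_0$. It is enough to treat a density
point $e$ of such a set.

Let $z\in B_e$ tend to $e$ in a region $|1-\langle z,e\rangle|\leq M\delta$, where
$\delta:=1-|z|$, and let $\zeta:=z/|z|$. Then $d(\zeta,e)^2=O(\delta)$ and
$|\zeta-e|^2=O(\delta)$. Near $e$, the manifold $R$ is the graph over $T_e$ of an
$N_e$-valued map which vanishes to second order at $e$. So $\zeta+x\in R$ for some
$x\in N_e$ with $|x|=O(\delta)$. The point $e':=(\zeta+x)/|\zeta+x|$ belongs to $S$
and satisfies $d(e',\zeta)=O(\delta)$, whence $d(e',e)=O(\delta^{1/2})$. As $e$ is a
density point, there is $e''\in E_0$ with $d(e'',e')=o(\delta^{1/2})$. Therefore
$1-\langle\zeta,e''\rangle=o(\delta)$, and
\[
1-\tanh^2K_B(z,|z|e'')
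=\frac{(1-|z|^2)^2}{\big|1-|z|^2\langle\zeta,e''\rangle\big|^2}\longrightarrow1 .
\]
Since $B\subset\Omega$, we get $K_{\Omega'}(F(z),F(|z|e''))\to0$. By (B4) and the
choice of $E_0$, it follows that $F(z)\to F^*(e)$ and
$h'(F(z))/(1-|z|^2)\to\Lambda(e)$. The images under $\gamma_\nu$ of a compact subset
of $B_e$ tend to $e$ inside one of the regions just considered. This proves
\eqref{conv}.

Since $G_\nu(0)=0$, the limits of $\{G_\nu\}$ take values in $\Omega'$. By the
invariance of $\omega'$ and $\omega_B$,
\[
G_\nu^*\omega'-\omega_B
=-i\partial\bar\partial\log\frac{h'\circ F\circ\gamma_\nu}{1-|\gamma_\nu|^2},
\]
and by \eqref{conv} the right-hand side tends to $0$ in the sense of currents.
\end{proof}

We call {\sl good} the points of $E(F)$ at which $F^*$ exists and the conclusion of
Lemma~\ref{scaling} holds. Looking at the differentials of $G_\nu$ and of
$F\circ\gamma_\nu$ at $0$, we obtain, for a good point $e$ and $r\to1$, uniformly in
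$y\in T_e$,
\begin{equation}\label{asym}
|dF_{re}(y)|_{F(re)}=(1+o(1))|y|_{re},\qquad |dF_{re}(y)|=o(|y|_{re}).
\end{equation}

\begin{remark}\label{slices}
If $\sigma(E(F))>0$, then by Fubini's theorem there is a set $\Sigma\subset S$ of
positive measure such that, for each $e\in\Sigma$, the set
$\{\lambda\in\T:\lambda e\text{ is good}\}$ has positive length. On the discs $\D e$,
$e\in\Sigma$, we will use the Lusin--Privalov theorem \cite{CL}: a holomorphic
function on $\D$ with non-tangential limit $0$ on a set of positive length is
identically zero. For bounded functions radial limits suffice. We will apply this in
particular to polynomials in the entries of
\[
A_e(\lambda):=dF_{\lambda e}|_{N_e},\qquad\lambda\in\D .
\]
This is a bounded holomorphic function of $\lambda$, by the Cauchy estimates applied
to $x\mapsto F(\lambda e+x)$ on $\Omega\cap N_e$. Note that $N_{\lambda e}=N_e$ for
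$\lambda\in\T$.
\end{remark}

\begin{lemma}\label{imm}
If $\sigma(E(F))>0$, then $m\leq m'$ and $dF$ is injective on a dense open subset of
$\Omega$.
\end{lemma}

\begin{proof}
Let $e$ be good, and let $c_r\in S'$ be the first element of a frame for $F(re)$. The
space $N'_{c_r}$ has codimension $m'$. If $m>m'$, there is $y_r\in T_e$ with
$|y_r|_{re}=1$ and $dF_{re}(y_r)\in N'_{c_r}$. By (B3) and the second condition in
\eqref{defE}, $|dF_{re}(y_r)|_{F(re)}\leq C|dF_{re}(y_r)|$. This contradicts
\eqref{asym}. Thus $m\leq m'$.

Let $q$ be the minimum of $\dim\ker dF_z$ on $\Omega$, and suppose that $q\geq1$. By
\eqref{inv}, we may assume that the minimum is attained at $0$. Let $e$ be good and
let $v=x+y\in\ker dF_{re}$, with $x\in N_e$ and $y\in T_e$. By \eqref{asym}, the
Schwarz lemma and (B3), for $r$ close to $1$,
\[
\tfrac12|y|_{re}\leq|dF_{re}(y)|_{F(re)}=|dF_{re}(x)|_{F(re)}
\leq C|x|_{re}\leq C|x| .
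\]
So $v\mapsto x$ is injective on $\ker dF_{re}$, and $q\leq\dim N_e$. By \eqref{asym}
again,
\[
|A_e(r)x|=|dF_{re}(y)|=o(|x|).
\]
Hence the bounded linear maps $A_e(r)$ have norm $o(1)$ on subspaces of dimension
$q$, and all their minors of order $\dim N_e-q+1$ tend to $0$.

By Remark~\ref{slices}, for $e\in\Sigma$ these minors vanish identically on $\D$. In
particular $\dim\ker A_e(0)\geq q$, which means that $\ker dF_0\subset N_e$. Thus, if
$v\in\ker dF_0$, the real analytic function $e\mapsto\langle v,e\rangle$ vanishes on
$\Sigma$, and therefore on $S$. Since $S$ spans $Z$, we get $v=0$, against $q\geq1$.
\end{proof}

For the rest of the section, $F$ satisfies the hypotheses of Theorem~\ref{geom}. By
Lemma~\ref{imm}, $\dim\Omega'=\dim\Omega=n$. Let $X\supset Z$ and $X'\supset Z'$ be
the compact duals of $\Omega$ and $\Omega'$. We show that $F$ extends to a
biholomorphism $X\to X'$, starting with the ball.

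\begin{proposition}\label{rank1}
If $\Omega=\B^n$, then $\Omega'=\B^n$ and $F$ is the restriction of an automorphism
of $\PP^n$.
\end{proposition}

\begin{proof}
We have $n=m\leq m'\leq n$, so $\Omega'$ is a ball. Given $e\in S$ and
$v,v_1,\dots,v_{n-1}\in e^\perp$, consider the holomorphic function
\[
\Phi(\lambda):=\det\big(d^2F_{\lambda e}(v,v),\,dF_{\lambda e}(v_1),\dots,
dF_{\lambda e}(v_{n-1})\big),\qquad\lambda\in\D .
\]
We claim that, if $e$ is good, $\Phi$ has non-tangential limit $0$ at $1$.

We may assume that the $v_l$ form a basis of $e^\perp$. Use the notation of
Lemma~\ref{scaling}, where now $B_e=\B^n$, and let $z_\nu:=\lambda_\nu e$. Each limit
$G$ of $\{G_\nu\}$ fixes $0$ and has unitary differential there, so it is linear by
Cartan's theorem. Consequently $d^2(G_\nu)_0\to0$. Let $w,w_l$ be the preimages of
$v,v_l$ under $d(\gamma_\nu)_0$. Since $v,v_l\perp e$, their norms are
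$O((1-|z_\nu|^2)^{-1/2})$. The maps $\gamma_\nu$ and $\tau_\nu$ send complex lines to
complex lines. By the chain rule, therefore,
\[
d^2(G_\nu)_0(w,w)\equiv d\tau_\nu\big(d^2F_{z_\nu}(v,v)\big)
\quad\text{modulo}\quad \C\,d\tau_\nu\big(dF_{z_\nu}(v)\big).
\]
As $v$ is a combination of the $v_l$, this gives
\[
\det\big(d^2(G_\nu)_0(w,w),d(G_\nu)_0(w_1),\dots,d(G_\nu)_0(w_{n-1})\big)
=\det d(\tau_\nu)_{F(z_\nu)}\cdot\Phi(\lambda_\nu).
\]
The left-hand side is $o((1-|z_\nu|^2)^{-(n+1)/2})$, while
$|\det d(\tau_\nu)_{F(z_\nu)}|=(1-|F(z_\nu)|^2)^{-(n+1)/2}$. By \eqref{conv},
$\Phi(\lambda_\nu)\to0$, and the claim is proved.

By Remark~\ref{slices}, $\Phi\equiv0$ when $e\in\Sigma$. Hence
\begin{equation}\label{hyp}
\det\big(d^2F_0(v,v),dF_0(v_1),\dots,dF_0(v_{n-1})\big)=0
\quad\text{for all } v,v_l\in H
\end{equation}
for a set of hyperplanes $H\ni0$ of positive measure. Condition \eqref{hyp} is
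algebraic in $H$, so it holds for all $H$. If $dF_0$ is invertible, it says that
$d^2F_0(v,v)\in dF_0(H)$ whenever $v\in H$. Intersecting over these $H$, we find
$d^2F_0(v,v)\in\C\,dF_0(v)$. By \eqref{inv}, the same applies to $F\circ g$ for all
$g\in\Aut(\B^n)$, and $g$ sends lines to lines. Thus, on a small ball where $dF$ is
invertible,
\[
d^2F_z(v,v)=2a_z(v)\,dF_z(v)
\]
for a holomorphic $1$-form $a$.

The remaining argument is classical. Denoting directional derivatives by subscripts,
we have $F_{vw}=a(v)F_w+a(w)F_v$. Taking traces, $d\log\det dF=(n+1)a$. So
$u:=(\det dF)^{-1/(n+1)}$ satisfies $du=-ua$, and $(uF)_{vw}=u_{vw}F$.
Differentiating in a direction $x$ and using the symmetry of third derivatives, we
get $u_{vw}F_x=u_{xw}F_v$. Since $n\geq2$, we can take $x$ independent of $v$, and so
$u_{vw}=0$. Hence $u$ and $uF$ are affine, and $F$ is a linear fractional map with
non-zero Jacobian.
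\end{proof}

In higher rank, $\PP(R)$ is the variety of minimal rational tangents of $X$ at every
point of $Z$. We use the following case of the Cartan--Fubini extension theorem
\cite{Oc,HM}: {\sl if $\Omega$ and $\Omega'$ have rank at least $2$, then a
biholomorphism between connected open subsets of $Z$ and $Z'$ whose differential maps
$R$ onto $R'$ at every point extends to a biholomorphism $X\to X'$.}

\begin{proposition}\label{rank2}
If $\ell\geq2$, then $F$ is the restriction of a biholomorphism $X\to X'$.
\end{proposition}

\begin{proof}
Let $\mathcal W:=\{N_e:e\in S\}$, and define $\mathcal W'$ in the same way. The set
$\mathcal W$ is obtained from the Gauss image of $\PP(R)$ by taking orthogonal
complements, so it is an irreducible projective subvariety of a Grassmannian. The
Gauss map of a smooth non-linear projective variety is finite \cite[Chapter I]{Za}.
Hence $\dim\mathcal W=m-1$. Likewise $\mathcal W'$ is irreducible, and
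$\dim\mathcal W'\leq m'-1$.

Let $e$ be good, and choose $c\in S'$ with $\langle F^*(e),c\rangle=1$. Let
$f:\Omega\cap N_e\to\overline{\Omega'}$ be a subsequential limit of the maps
$x\mapsto F(re+x)$ as $r\to1$. Then $|\langle f,c\rangle|\leq1$ and
$\langle f(0),c\rangle=1$. By the maximum principle and \eqref{face}, $f$ takes values
in $c+N'_c$. Therefore every cluster point of $A_e(r)$ belongs to the set
$\mathcal A_e$ of linear maps $N_e\to Z'$ whose image lies in a member of
$\mathcal W'$. This set is Zariski closed, because $\mathcal W'$ is projective.
Applying Remark~\ref{slices} to its equations, we find that $A_e(0)\in\mathcal A_e$
for all $e\in\Sigma$.

Assume now that $L:=dF_0$ is invertible. The spaces $W\in\mathcal W$ such that $LW$
lies in a member of $\mathcal W'$ form a closed subvariety of $\mathcal W$. It
contains $N_e$ for all $e\in\Sigma$, so it is the whole of $\mathcal W$. By
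Lemma~\ref{imm},
\[
\dim N_e=n-m\geq n-m'=\dim N'_c .
\]
Hence $m=m'$, $\ell'\geq2$, and $L$ maps $\mathcal W$ injectively into
$\mathcal W'$. Comparing dimensions, $L\mathcal W=\mathcal W'$. Taking unions,
$LR_{\ell-1}=R'_{\ell'-1}$.

For $1\leq j<\ell$, the singular locus of $R_j$ is $R_{j-1}$. Indeed, by (B2), $R_j$
is smooth outside $R_{j-1}$. If $z\in R_{j-1}$, then $R_j$ contains all the lines
$z+\C v$ with $v\in R$. So its Zariski tangent space at $z$ is $Z$, although
$R_j\neq Z$. Passing repeatedly to singular loci, we conclude that $\ell=\ell'$ and
$LR=R'$.

By \eqref{inv}, this applies to $F\circ g$ for all $g\in\Aut_0(\Omega)$ such that
$dF_{g(0)}$ is invertible. Moreover $dg_0$ preserves $R$, since $g$ extends to an
automorphism of $X$. So $dF_z(R)=R'$ wherever $dF_z$ is invertible, and the extension
theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
By Propositions~\ref{rank1} and~\ref{rank2}, $F$ extends to an injective holomorphic
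map from a neighborhood of $\overline\Omega$ to $Z'$, with
$F(\overline\Omega)\subset\overline{\Omega'}$. The function $h'\circ F$ is real
analytic on $S$ and vanishes on $E(F)$. Hence it vanishes on $S$, that is,
$F(S)\subset\partial\Omega'$. Given $e\in S$, choose $c\in S'$ with
$\langle F(e),c\rangle=1$. By the maximum principle, $\langle F,c\rangle\equiv1$ on
the face \eqref{face}, so this face is mapped into $\partial\Omega'$. Therefore
$F(\partial\Omega)\subset\partial\Omega'$. Being proper and injective,
$F:\Omega\to\Omega'$ is a biholomorphism.
\end{proof}

\section{The proof of Theorem~\ref{ball}}

By Theorem~\ref{geom} and \eqref{mono}, $(1-|\varphi(r\zeta)|)/(1-r)\to\infty$ as
$r\to1$ for almost every $\zeta\in\partial\B^n$. By the Schwarz lemma, this quotient
is bounded from below by some $c>0$, uniformly in $r$ and $\zeta$. Let $t\geq1$. In
polar coordinates, with $r=1-x/t$, we obtain
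\[
t^{1+\alpha}\int_{\B^n}|\varphi|^t\,dv_\alpha\leq
C\int_{\partial\B^n}\int_0^t
\exp\Big(-t\big(1-|\varphi((1-\tfrac xt)\zeta)|\big)\Big)\,
x^\alpha\,dx\,d\sigma(\zeta).
\]
The integrand is at most $e^{-cx}x^\alpha$, and it tends to $0$ almost everywhere as
$t\to\infty$. Hence $\int|\varphi|^tdv_\alpha=o(t^{-1-\alpha})$, whereas
$\int|z|^tdv_\alpha$ is comparable to $t^{-1-\alpha}$.

Now $\int|\langle w,\zeta\rangle|^{Np}d\sigma(\zeta)=c_N|w|^{Np}$, and the norm of
$\langle\,\cdot\,,\zeta\rangle^N$ does not depend on $\zeta$. So the average over
$\zeta$ of the $p$-th power of the quotient in Theorem~\ref{ball} equals
\[
\int|\varphi|^{Np}dv_\alpha\Big/\int|z|^{Np}dv_\alpha ,
\]
which tends to $0$ as $N\to\infty$. \qed

\section{The proof of Theorem~\ref{main}}

Let now $\Omega=\Omega_1\times\dots\times\Omega_s$. We write $m_i$, $S_i$, $\sigma_i$
for the objects attached to $\Omega_i$, and we regard $S_i$ as a subset of
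$\partial\Omega$ by setting the other coordinates equal to $0$. For $z\in\Omega$, let
$\|z\|=t_1(z)\geq t_2(z)\geq\dots$ be the singular values of all the $z_i$ taken
together. Let $D(w,\rho)$ be the Kobayashi ball of center $w$ and radius $\rho$, and
for $A\subset\Omega$ let $A_\rho:=\bigcup_{w\in A}D(w,\rho)$. The symbols $c,C$ denote
positive constants, and $\asymp$ denotes comparability.

The genus of $\Omega_i$ is $m_i+1$. Thus, if
\[
\kappa(z):=\prod_ih_i(z_i)^{m_i+1+\alpha},
\]
the measure $\kappa^{-1}v_\alpha$ is invariant under $\Aut_0(\Omega)$ \cite{FK}. By
(B4), for fixed $\rho$ we have $\kappa\asymp\kappa(w)$ on $D(w,\rho)$ and
$v_\alpha(D(w,\rho))\asymp\kappa(w)$. Transporting the sub-mean value inequality from
$0$ to $w$, we get, for every holomorphic $f$,
\begin{equation}\label{mean}
|f(w)|^p\leq\frac C{\kappa(w)}\int_{D(w,1)}|f|^p\,dv_\alpha .
\end{equation}
If $g\in\Aut_0(\Omega)$ and $g(0)=w$, then $g_*v_\alpha=|f_w|^pv_\alpha$, where $f_w$
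is a product of powers of the Jacobians of the components of $g^{-1}$. So $f_w$ is
holomorphic, has norm $1$ in $A^p_\alpha$, and $|f_w|^p\asymp1/\kappa(w)$ on
$D(w,\rho)$.

We also need integration in polar coordinates \cite{FK}. Let $(e_l)$ be the union of
frames of the factors. Then $v_\alpha$ is the image, under
$(u,t)\mapsto u(\sum t_le_l)$, of the product of the Haar measure of $U$ with
\begin{equation}\label{polar}
|P(t)|\prod_l(1-t_l^2)^\alpha\,dt,\qquad 0\leq t_l<1 .
\end{equation}
Here $P$ is a constant times a product of powers of the $t_l$ and of differences
$t_l^2-t_{l'}^2$.

\begin{lemma}\label{carleson}
Let $C_\varphi$ be an embedding of $A^p_\alpha(\Omega)$. Then there are
$\rho,c,C>0$ such that, for all $z\in\Omega$ and all Borel sets $A\subset\Omega$,
\begin{align}
\kappa(z)&\leq C\kappa(\varphi(z)),\label{upper}\\
v_\alpha(\varphi^{-1}(A_\rho))&\geq c\,v_\alpha(A).\label{lower}
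\end{align}
\end{lemma}

\begin{proof}
Let $\mu:=\varphi_*v_\alpha$, so that $\int|f_w|^pd\mu\asymp1$. The upper bound gives
$\mu(D(w,1))\leq C\kappa(w)$. Since $\varphi(D(z,1))\subset D(\varphi(z),1)$, this
implies \eqref{upper}. Together with \eqref{mean} and Fubini's theorem, it also gives
\[
\int_{\Omega\setminus D(w,\rho)}|f_w|^pd\mu
\leq C\int_{\Omega\setminus D(w,\rho-1)}|f_w|^pdv_\alpha
=C\,v_\alpha(\Omega\setminus D(0,\rho-1)),
\]
with $C$ independent of $w$ and $\rho$. The right-hand side tends to $0$ as
$\rho\to\infty$. So we can fix $\rho$ such that $\int_{D(w,\rho)}|f_w|^pd\mu\geq c$
for all $w$. Then $\mu(D(w,\rho))\geq c\,\kappa(w)$, and by Fubini's theorem
\[
c\,v_\alpha(A)\leq\int_A\frac{\mu(D(w,\rho))}{\kappa(w)}\,dv_\alpha(w)
\leq C\mu(A_\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\varphi$ has the stated form. A biholomorphism between
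irreducible domains is a linear isomorphism composed with an automorphism, so it
carries $v_\alpha$ to a comparable measure. Hence, in both cases a) and b), the
measure $(\varphi_j)_*v_\alpha$ defines an equivalent norm on
$A^p_\alpha(\Omega_j)$. Replacing the measures one factor at a time by Fubini's
theorem, we see that $C_\varphi$ is an embedding.

Conversely, let $C_\varphi$ be an embedding, and let
$\varphi_j:\Omega\to\Omega_j$ be the components of $\varphi$.

\medskip
{\sl Step 1.} For each $j$ there are an index $i=\pi(j)$ and a set $E\subset S_i$ of
positive measure such that, for $e\in E$,
\begin{itemize}
\item[(i)] $\varphi_j|_{\Omega_i}:\Omega_i\to\Omega_j$ satisfies \eqref{defE} at $e$;
\item[(ii)] for $j'\neq j$, the curve $r\mapsto\varphi_{j'}(re)$ is relatively compact
in $\Omega_{j'}$.
\end{itemize}
Moreover $m_i\geq m_j$.

\smallskip
For small $\delta>0$ let
\[
A^\delta:=\{w\in\Omega:\|w_j\|>1-\delta,\ t_2(w)\leq1/2\}.
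\]
By \eqref{polar}, $v_\alpha(A^\delta)\geq c\delta^{1+\alpha}$. So, by \eqref{lower},
the set $Q^\delta:=\varphi^{-1}(A^\delta_\rho)$ has measure at least
$c\delta^{1+\alpha}$. By the Schwarz lemma and (B4),
\[
1-\|z\|\leq C(1-\|\varphi(z)\|)\leq C\delta\qquad\text{for } z\in Q^\delta .
\]
By \eqref{polar}, the points of $Q^\delta$ with $t_2(z)>1-\eta$ or with
$1-\|z\|<\eta\delta$ form a set of measure at most
$C\eta^{1+\alpha}\delta^{1+\alpha}$. We fix $\eta>0$ so small that the set
$\widetilde Q^\delta$ of the remaining points has measure at least
$c\delta^{1+\alpha}$.

Every $z\in\widetilde Q^\delta$ has the form $z=te+x$, where $e\in S_i$ for some $i$,
$\eta\delta\leq1-t\leq C\delta$, and $x$ is the rest of the spectral decomposition of
$z$, with $\|x\|\leq1-\eta$. Then
\[
K_\Omega(z,te)\leq\operatorname{artanh}(1-\eta),\qquad
K_\Omega(te,(1-\delta)e)\leq C .
\]
Hence, for some $\rho'$ independent of $\delta$, the point $e$ belongs to
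\[
E_i^\delta:=\{e\in S_i:\varphi((1-\delta)e)\in A^\delta_{\rho'}\}.
\]
Using \eqref{polar} once more, we get
\[
c\delta^{1+\alpha}\leq v_\alpha(\widetilde Q^\delta)
\leq C\delta^{1+\alpha}\sum_i\sigma_i(E_i^\delta).
\]
So there are an index $i$ and a sequence $\delta_\nu\to0$ such that
$\sigma_i(E_i^{\delta_\nu})\geq c$. Let $E$ be the set of points which belong to
infinitely many $E_i^{\delta_\nu}$ and at which $\varphi$ has a radial limit. Then
$\sigma_i(E)\geq c$.

By (B4), there is $\theta<1$ such that all $w\in A^\delta_{\rho'}$ satisfy
\[
1-\|w_j\|\leq C\delta,\qquad t_2(w_j)\leq\theta,\qquad
\|w_{j'}\|\leq\theta\quad(j'\neq j).
\]
For $e\in E$, the first inequality and \eqref{mono} give the first condition in
\eqref{defE}. The other two inequalities pass to the radial limit of $\varphi$ at
$e$, and give the second condition in \eqref{defE} and (ii). Finally, \eqref{upper} at
$z=re$ yields $(1-r)^{m_i+1+\alpha}\leq C(1-r)^{m_j+1+\alpha}$, so $m_i\geq m_j$.

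\medskip
{\sl Step 2.} The map $\pi$ permutes the indices of the factors of dimension at least
$2$. For each such index $j$, the map $\varphi_j$ depends only on $z_{\pi(j)}$ and is
a biholomorphism $\Omega_{\pi(j)}\to\Omega_j$.

\smallskip
We list these indices in order of non-decreasing dimension and argue by induction.
Assume that the assertion on $\varphi_{j'}$ holds for all $j'$ preceding $j$, and that
$\pi$ is injective on these indices. Let $i:=\pi(j)$. Since $m_i\geq m_j\geq2$, the
factor $\Omega_i$ is not a disc. Also $i\neq\pi(j')$ for $j'$ preceding $j$, for
otherwise $\varphi_{j'}(re)$ would leave every compact set, against (ii). By the
inductive hypothesis, $\pi$ permutes the indices of the factors whose dimension is at
least $2$ and less than $\dim\Omega_j$. Thus $i$ is none of these, and
$\dim\Omega_i\geq\dim\Omega_j$.

By (i) and Theorem~\ref{geom}, $\varphi_j|_{\Omega_i}$ is a biholomorphism onto
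$\Omega_j$. A holomorphic family of self-maps of a bounded domain, parametrized by a
connected complex manifold, is constant as soon as it contains an automorphism
\cite[Section 5.4]{Ko}. Therefore $\varphi_j$ does not depend on the other variables.
This completes the induction.

\medskip
Let $I$ be the set of indices of the disc factors, and let $d$ be its cardinality.

\medskip
{\sl Step 3.} If $j\in I$, then $\pi(j)\in I$ and $\varphi_j$ depends only on
$z_{\pi(j)}$.

\smallskip
By Step 2 and (ii), $i:=\pi(j)$ belongs to $I$. Write $z=(\lambda,z')$ with
$\lambda\in\Omega_i=\D$. For $e\in E\subset\T$, every subsequential limit of the
functions $z'\mapsto\varphi_j(re,z')$ has modulus $1$ at $z'=0$, so it is constant.
Hence, for fixed $z'$, the derivatives of $\varphi_j$ with respect to $z'$ are bounded
holomorphic functions of $\lambda$ with radial limit $0$ on $E$. They vanish
identically.

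\medskip
{\sl Step 4.} The map $\pi:I\to I$ is a bijection.

\smallskip
Suppose not. Then $d\geq2$ and some $l\in I$ is not a value of $\pi$. For small
$\varepsilon>0$ let
\[
A:=\Big\{w\in\Omega:\prod_{j\in I}(1-|w_j|)<\varepsilon\Big\}.
\]
A direct integration gives
$v_\alpha(A)\asymp\varepsilon^{1+\alpha}\log^{d-1}(1/\varepsilon)$. By (B4),
$\prod_{j\in I}(1-|w_j|)\leq C\varepsilon$ on $A_\rho$. By Step 3, the functions
$\varphi_j$, $j\in I$, depend only on the variables $z_i$, $i\in I\setminus\{l\}$.
Setting all the other variables equal to $0$ in \eqref{upper}, we find
\[
\prod_{i\in I\setminus\{l\}}(1-|z_i|)\leq C\prod_{j\in I}(1-|\varphi_j(z)|),
\]
and this inequality then holds for all $z\in\Omega$. It follows that
\[
v_\alpha(\varphi^{-1}(A_\rho))\leq
C\varepsilon^{1+\alpha}\log^{d-2}(1/\varepsilon),
\]
which contradicts \eqref{lower} as $\varepsilon\to0$.

\medskip
By Steps 2, 3 and 4, $\varphi$ has the required form and a) holds. Applying
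$C_\varphi$ to functions of the single variable $w_j$, $j\in I$, we obtain b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} J. R. Akeroyd, S. R. Fulmer, {\sl Closed-range composition operators on
weighted Bergman spaces}, Integral Equations Operator Theory 72 (2012), 103--114.

\bibitem{AG} J. R. Akeroyd, P. G. Ghatage, {\sl Closed-range composition operators on
$\mathbb A^2$}, Illinois J. Math. 52 (2008), 533--549.

\bibitem{Ale} A. B. Aleksandrov, {\sl The existence of inner functions in the ball},
Mat. Sb. 118 (1982), 147--163.

\bibitem{Al} H. Alexander, {\sl Proper holomorphic mappings in $\C^n$}, Indiana Univ.
Math. J. 26 (1977), 137--146.

\bibitem{BD} F. Bayart, A. Dorval, {\sl Composition operators on weighted Bergman
spaces of the polydisc}, arXiv:2601.19308.

\bibitem{BKZ} F. Bracci, \L. Kosi\'nski, W. Zwonek, {\sl Slice rigidity property of
holomorphic maps Kobayashi-isometrically preserving complex geodesics}, arXiv
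preprint, 2020.

\bibitem{CHL} G. Cao, L. He, J. Li, {\sl Evaluation functions and composition
operators on Banach spaces of holomorphic functions}, arXiv:2211.12236.

\bibitem{CHZ} G. Cao, L. He, K. Zhu, {\sl Fredholm composition operators and proper
holomorphic mappings}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem{CTW} J. A. Cima, J. Thomson, W. Wogen, {\sl On some properties of
composition operators}, Indiana Univ. Math. J. 24 (1974/75), 215--220.

\bibitem{CL} E. F. Collingwood, A. J. Lohwater, {\sl The theory of cluster sets},
Cambridge University Press, 1966.

\bibitem{Eb} P. Eberlein, {\sl Geometry of nonpositively curved manifolds},
University of Chicago Press, 1996.

\bibitem{FK} J. Faraut, A. Kor\'anyi, {\sl Function spaces and reproducing kernels on
bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.

\bibitem{He} J. Heinonen, {\sl Lectures on analysis on metric spaces}, Springer, 2001.

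\bibitem{HM} J.-M. Hwang, N. Mok, {\sl Cartan--Fubini type extension of holomorphic
maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. 80 (2001),
563--575.

\bibitem{Ko} S. Kobayashi, {\sl Hyperbolic complex spaces}, Springer, 1998.

\bibitem{Lo} O. Loos, {\sl Bounded symmetric domains and Jordan pairs}, Lecture notes,
University of California, Irvine, 1977.

\bibitem{Lu} D. H. Luecking, {\sl Forward and reverse Carleson inequalities for
functions in Bergman spaces and their derivatives}, Amer. J. Math. 107 (1985),
85--111.

\bibitem{Mac} B. D. MacCluer, {\sl Fredholm composition operators}, Proc. Amer. Math.
Soc. 125 (1997), 163--166.

\bibitem{MT} N. Mok, I-H. Tsai, {\sl Rigidity of convex realizations of irreducible
bounded symmetric domains of rank $\geq2$}, J. Reine Angew. Math. 431 (1992),
91--122.

\bibitem{Oc} T. Ochiai, {\sl Geometry associated with semisimple flat homogeneous
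spaces}, Trans. Amer. Math. Soc. 152 (1970), 159--193.

\bibitem{PSS} S. Pinchuk, R. Shafikov, A. Sukhov, {\sl Some aspects of holomorphic
mappings: a survey}, arXiv:1703.07243.

\bibitem{Ru} W. Rudin, {\sl Function theory in the unit ball of $\C^n$}, Springer,
1980.

\bibitem{Si} N. Sibony, {\sl Valeurs au bord de fonctions holomorphes et ensembles
polynomialement convexes}, S\'eminaire Pierre Lelong 1975/76, Lecture Notes in Math.
578, Springer, 1977.

\bibitem{Ts} I-H. Tsai, {\sl Rigidity of proper holomorphic maps between symmetric
domains}, J. Differential Geom. 37 (1993), 123--160.

\bibitem{TH} A. E. Tumanov, G. M. Henkin, {\sl Local characterization of analytic
automorphisms of classical domains}, Dokl. Akad. Nauk SSSR 267 (1982), 796--799.

\bibitem{Za} F. L. Zak, {\sl Tangents and secants of algebraic varieties}, Transl.
Math. Monogr. 127, Amer. Math. Soc., 1993.

\bibitem{Zo} N. Zorboska, {\sl Composition operators with closed range}, Trans. Amer.
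Math. Soc. 344 (1994), 791--801.

\end{thebibliography}

\end{document}
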